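\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{openproblem}[theorem]{Open Problem}
\newcommand{\eps}{\varepsilon}
\newcommand{\Quant}{\mathsf{Quantile}}
\newcommand{\Range}{\mathsf{RangeCount}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Ldim}{\operatorname{Ldim}}
\newcommand{\dep}{\operatorname{dep}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cF}{\mathcal{F}}

\title{Lower Bounds and a Characterization for\\ Deterministic Mergeable Summaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A summary is {\it fully mergeable} if summaries of separate data sets can be combined, in any order and any number of times, with no loss in the error guarantee. Gupta, Singhal and Wu \cite{GSW24} gave a deterministic streaming quantile sketch of $O(1/\eps)$ words, and left open whether it has a fully mergeable version. We prove that no deterministic fully mergeable sketch of this size exists. For every small fixed $\eps$, summarizing $n$ items from a universe of size $n$ takes $\Omega(\eps^{-1}\log\log^*n)$ words. The proof is a multi-scale version of Wang's rectangle labeling and potential argument for approximate counting \cite{Wan24}.

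The lower bound leads to a characterization: a range counting problem has deterministic fully mergeable summaries of constantly many words if and only if its Littlestone dimension is finite. We also give a fully mergeable quantile sketch of $O(\eps^{-1}\log(\eps^{-1}\log n))$ words, where q-digest uses $O(\eps^{-1}\log n)$.
\end{abstract}

\tableofcontents
\newpage

\section{Introduction}

This paper is about {\it fully mergeable quantile sketches}. The input is a multiset of $m\le n$ items from $[U]$, and $\rank(z)$ is the number of items that are at most $z$. The problem $\Quant[n,U,\eps]$ asks for a summary from which every rank can be estimated within $\eps m$. The summary is {\it fully mergeable} \cite{ACH+13} if, from the summaries of two multisets, we can compute a summary of their union with the same $\eps$ and the same space bound. This property lets one aggregate data over a network or a cluster whose shape is not known in advance.

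All summaries in this paper are deterministic unless we say otherwise. A {\it word} has $\log(nU)$ bits, and logarithms are in base $2$.

The q-digest \cite{SBAS04} is fully mergeable and uses $O(\eps^{-1}\log U)$ words. When items arrive one at a time, \cite{GSW24} reduced the space to $O(\eps^{-1})$ words, and \cite{Wan24} proved that their sketch is optimal. Whether this space can be achieved with full mergeability was left open in \cite{GSW24}. To our knowledge, the best lower bound for mergeable sketches was the streaming one. We show that the answer is no.

\begin{theorem}{\rm (Direct from Theorem \ref{thm.lb})}\label{intro.main}
Fix $0<\eps\le2^{-26}$. For all sufficiently large $n$ and $U$, every fully mergeable summary for $\Quant[n,U,\eps]$ uses
$$\Omega\left(\eps^{-1}\log n\cdot\log\log^*\min\{n,U\}\right)$$
bits. The hidden constant does not depend on $\eps$.
\end{theorem}

The extra factor grows very slowly, but it is unbounded. So at $n=U$, merging is asymptotically more expensive than streaming.

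\subsection{Implications: Which Range Counting Problems are Mergeable}

Let $\cR$ be a family of subsets, called {\it ranges}, of a set $X$. For a finite $Y\subseteq X$, the problem $\Range[n,Y,\cR,\eps]$ takes $m\le n$ items from $Y$ and asks for the number of items in each range, within $\eps m$. Singleton ranges give frequency estimation, and prefixes of a linear order give quantiles.

\cite{ACH+13} showed that the Misra-Gries summary \cite{MG82} for frequency estimation is fully mergeable. They also gave {\it randomized} mergeable summaries, storing a number of points independent of $n$, for ranges of finite VC dimension. They asked which other problems have mergeable summaries. We answer this for deterministic range counting in constant size.

\begin{theorem}{\rm (See also Theorem \ref{thm.char})}\label{intro.char}
A family $\cR$ has, for every $\eps>0$, fully mergeable summaries of $O_{\eps,\cR}(\log(n|Y|))$ bits if and only if its Littlestone dimension is finite.
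\end{theorem}

For example, counting the points {\it on} a query hyperplane in $\mathbb{R}^k$ has such summaries, while counting the points {\it on one side of} it does not.

\subsection{Model: Mergeable Summaries}

We treat a summary as an abstract state, and merging as an arbitrary function of two states (Definition \ref{def.summary}). The {\it width} is the largest number of states for data sets of one size, and the space is the logarithm of the width. The size of the data set is given for free, and computation is unrestricted. In particular, the lower bound does not assume that the summary stores items or counters, or that it only compares items.

\subsection{A Tighter Upper Bound for Quantiles}

The cost of mergeability is much smaller than q-digest suggests.

\begin{theorem}{\rm (See also Theorem \ref{thm.algo-quantile})}
Given the bound $n$ in advance, $\Quant[n,U,\eps]$ has a fully mergeable summary of $O(\eps^{-1}\log(\eps^{-1}\log(nU)))$ words.
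\end{theorem}

Our two bounds for quantiles do not match.

\begin{openproblem}
For a small fixed $\eps$ and $n=U$, the optimal number of words lies between $\Omega(\log\log^*n)$ and $O(\log\log n)$. What is its order of growth?
\end{openproblem}

\subsection{More on the Complexity of Summaries}

In the comparison model, deterministic streaming quantile sketches store $\Theta(\eps^{-1}\log(\eps n))$ items \cite{GK01,CV20}. With randomness, the number of items need not depend on $n$, even under merging \cite{ACH+13,KLL16}.

The general relation between streaming and merging was studied in \cite{FMS+10}. There, deterministic streaming algorithms for total symmetric functions are simulated by merging with polynomial overhead, and the two models are separated on specially constructed promise problems.

The Littlestone dimension \cite{Lit88} characterizes online learning, private learning \cite{ALMM19,BLM20}, and sampling against adaptive adversaries \cite{ABD+21}. Our proof of Theorem \ref{intro.char} follows the plan of \cite{ALMM19}: prove a lower bound for thresholds with the help of Ramsey's theorem, and then find thresholds in every family of infinite dimension.

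\subsection{Organization of this Paper}

Section \ref{sec.overview} explains the lower bound informally, and Section \ref{sec.prelim} has the definitions and the cited results. The lower bound is proved in Section \ref{sec.lb}. The two algorithms are in Section \ref{sec.algo}, and the characterization is in Section \ref{sec.imply}.

\section{Proof Overview}\label{sec.overview}

\subsection{Why Earlier Techniques are not Enough}

An adversary that only inserts single items cannot prove Theorem \ref{intro.main}, because of the upper bound of \cite{GSW24}. Simultaneous communication does not help either: any number of players can each send $O(1/\eps)$ quantiles of their data to a referee. So the proof has to use summaries of summaries, to an unbounded depth, and show that their errors add up.

\subsection{Wang's Argument at One Scale}

\cite{Wan24} labels each state with the smallest rectangle containing the count vectors of all inputs that reach it. Fix a test point in the current rectangle. If it is not the lower corner, we can feed an input that shifts the rectangle upward and still covers the test point. The upper corner then moves away from the test point. Few states have few corners, so this works for most test points most of the time.

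We apply this to vectors of ranks. The inputs we feed are smaller summaries, which bring their own errors with them. Suppose the width is $n^D$, and the pieces are $n^\alpha$ times smaller than the summary we are building. Call a coordinate {\it blocked} if the lower corner is too close to the test point to leave room for a piece. For a random test point, every state has $O(D/\alpha)$ blocked coordinates. By moving mass between consecutive blocked coordinates, we add about $\alpha/D$ to the relative error. There is room for $1/\alpha$ such rounds, so the total error is about $1/D$. Every choice of $\alpha$ thus gives only $D=\Omega(1/\eps)$.

\subsection{Many Scales at Once}

We keep pieces of $J$ different sizes ready, with $\alpha$ in geometric progression, and choose a size after looking at the current state. To block different sizes, a state must match the test point in different groups of digits. So the costs add, and every state has a size with only $O(D/(J\alpha))$ blocked coordinates. The total error becomes $J/D$, which gives $D=\Omega(J/\eps)$.

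Two more ingredients are needed. First, we must be able to move a piece to other positions of the universe without losing its error. Ramsey's theorem provides a sub-universe where this is possible, as in \cite{Yao81,ALMM19}. This is the source of $\log^*$. Second, all the mass of a piece might sit at blocked coordinates. We handle this by averaging shifted copies of the piece, and a quadratic term in the potential accounts for the averaging.

\section{Preliminaries}\label{sec.prelim}

\subsection{Computation Model: Mergeable Summaries}

\begin{definition}{\bf (Fully Mergeable Summary)}\label{def.summary}
A fully mergeable summary for $\Range[n,Y,\cR,\eps]$ has disjoint finite state sets $\Sigma_1,\dots,\Sigma_n$, a map $Y\to\Sigma_1$, merge maps $\oplus\colon\Sigma_m\times\Sigma_{m'}\to\Sigma_{m+m'}$ for $m+m'\le n$, and an estimate for each state and range.

A binary tree with $m\le n$ leaves labeled by elements of $Y$ evaluates to a state in $\Sigma_m$. For every such tree and every range, the estimate of that state must be within $\eps m$ of the number of leaves whose label is in the range.

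We discard states to which no tree evaluates. The width is $W=\max_m|\Sigma_m|$.
\end{definition}

A state in $\Sigma_m$ has {\it size} $m$. We add an empty state of size $0$ as an identity for $\oplus$. The problem $\Quant[n,U,\eps]$ is the case $Y=[U]$ and $\cR=\{[z]\colon z\in[U]\}$.

\subsection{Littlestone Dimension}

Let $\cF\subseteq\{0,1\}^\Omega$. Take a complete binary tree whose internal nodes are labeled by elements of $\Omega$. A root-to-leaf path prescribes the value $0$ or $1$ at each label it meets, according to the direction it takes. The tree is {\it shattered} if every such path agrees with some member of $\cF$. The Littlestone dimension $\Ldim(\cF)$ is the supremum of the depths of shattered trees, and $\Ldim(\emptyset)=-1$. It is at least the VC dimension, so for finite $\Omega$ the Sauer-Shelah lemma gives
\begin{equation}\label{eq.sauer}
|\cF|\le(|\Omega|+1)^{\Ldim(\cF)}.
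\end{equation}

We view $\cR$ as a subset of $\{0,1\}^X$. Each $x\in X$ also has a membership vector $\chi_x\in\{0,1\}^\cR$. The {\it dual dimension} of $\cR$ is $\Ldim(\{\chi_x\colon x\in X\})$. A {\it ladder} of length $U$ consists of points $x_1,\dots,x_U$ and ranges $r_1,\dots,r_U$ such that $x_i\in r_z$ exactly when $i\le z$.

\subsection{Cited Results}

\begin{theorem}{\rm (\cite{She78,Hod97}; see also \cite{ALMM19})}\label{thm.shelah}
$\Ldim(\cR)$ is finite if and only if the lengths of its ladders are bounded.
\end{theorem}

Exchanging points with ranges and reversing the order turns a ladder into a ladder. Hence the dual dimension is finite exactly when $\Ldim(\cR)$ is.

\begin{theorem}{\rm (\cite{ER52})}\label{thm.ramsey}
There is a constant $C_0$ such that, for $s\ge k\ge2$, $c\ge2$ and $\log^*U\ge C_0(k+\log^*(sc))$, every $c$-coloring of the $k$-subsets of $[U]$ has a set of $s$ elements whose $k$-subsets all have the same color.
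\end{theorem}

\begin{theorem}{\rm (\cite{GSW24})}\label{thm.gsw}
For $0<\eta<1$ and streams of at most $N$ items from $[V]$, a deterministic streaming algorithm with $O(\eta^{-1}\log(NV))$ bits estimates all ranks within $\eta$ times the current length.
\end{theorem}

\section{Lower Bound for Mergeable Quantile Sketches}\label{sec.lb}

This section proves the following bound. Theorem \ref{intro.main} follows by taking the largest admissible $J$.

\begin{theorem}{\bf (Quantile Lower Bound)}\label{thm.lb}
There is an absolute constant $C$ with the following property. Let $0<\eps\le2^{-26}$, let $J\ge1$ be an integer, and suppose $\log^*\min\{n,U\}\ge C\cdot4^J/\eps$. Then every fully mergeable summary for $\Quant[n,U,\eps]$ has width
$$W\ge n^{2^{-25}J/\eps}.$$
\end{theorem}

Fix such a summary. Let $R$ be the power of $4$ with $4^J/\eps\le R<4^{J+1}/\eps$, and put
$$T:=2^{19}\cdot4^J,\qquad\Lambda:=\lfloor n^{1/T}\rfloor.$$
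Each of $T$, $J+1$ and $1/\eps$ is at most $R$. For $C$ large enough, $\Lambda\ge R^{64}$ and $\Lambda\ge n^{1/(2T)}$.

\subsection{Rectangle Labeling}

\begin{definition}{\bf (Rectangle Labeling, after \cite{Wan24})}
For a state $\sigma$ and $z\in[U]$, let $a_\sigma(z)$ and $b_\sigma(z)$ be the least and greatest values of $\rank(z)$ over all trees that evaluate to $\sigma$. Both are $0$ for the empty state.
\end{definition}

\begin{proposition}{\bf (Properties of the Labeling)}\label{prop.rect}
For states $\sigma\in\Sigma_m$ and $\tau\in\Sigma_{m'}$:
\begin{enumerate}[\indent(1)]
\item $a_\sigma$ and $b_\sigma$ are non-decreasing, with values in $[0,m]$.
\item If $m+m'\le n$, then $a_{\sigma\oplus\tau}\le a_\sigma+a_\tau$ and $b_{\sigma\oplus\tau}\ge b_\sigma+b_\tau$.
\item $b_\sigma-a_\sigma\le2\eps m$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) holds for every rank function, and hence for their minimum and maximum. For (2), fix $z$ and join two trees attaining the extreme values for $\sigma$ and $\tau$ under a new root. For (3), the estimate of $\sigma$ at $z$ is within $\eps m$ of both $a_\sigma(z)$ and $b_\sigma(z)$.
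\end{proof}

\begin{definition}{\bf (Frames)}
A frame is a subset $\{u_1<v_1<\dots<u_R<v_R\}$ of $[U]$. A vector $\beta\in\mathbb{R}^R$ is realized on this frame at size $m$ if some $\sigma\in\Sigma_m$ satisfies
$$a_\sigma(v_i)\le m\cdot i/R\quad\text{and}\quad b_\sigma(u_i)\ge m\beta_i\qquad\text{for all }i\in[R].$$
\end{definition}

Since $b_\sigma(u_i)\le b_\sigma(v_i)\le a_\sigma(v_i)+2\eps m$, every realized vector satisfies
\begin{equation}\label{eq.realized}
\beta_i\le i/R+2\eps.
\end{equation}

\begin{lemma}{\bf (Moving a Summary)}\label{lem.move}
There are a set $H\subseteq[U]$ and a frame $F^*=\{u_1<v_1<\dots<u_R<v_R\}\subseteq H$, with $v_R<U$, such that the following hold for every $t\in[T]$ and $m=\Lambda^t$.
\begin{enumerate}[\indent(1)]
\item If $\beta$ is realized on $F^*$ at size $m$, then $(\beta_i-\frac1{2R^2})_i$ is realized on every frame in $H$ at size $m$.
\item If $\beta$ is realized on every frame in $H$ at size $m$, and $\varphi\colon[R]\to[R]$ is non-decreasing, then some $\tau\in\Sigma_m$ satisfies $a_\tau(v_i)\le m\varphi(i)/R$ and $b_\tau(u_i)\ge m\beta_{\varphi(i)}$ for all $i$.
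\end{enumerate}
\end{lemma}
\begin{proof}
A {\it grid vector} is a vector in $[0,1]^R$ whose entries are multiples of $1/(2R^2)$. Color each frame by the set of pairs $(t,\beta)$ such that $t\in[T]$ and $\beta$ is a grid vector realized on it at size $\Lambda^t$. There are at most $2^{T(2R^2+1)^R}$ colors, a number independent of $n$. For $C$ large enough, Theorem \ref{thm.ramsey} gives a set $H$ of $2R(R+2)$ points whose frames all have the same color. Choose $F^*$ so that $H$ has $2R$ spare points before $u_1$, after $v_R$, and between each $v_i$ and $u_{i+1}$.

(1): Round each $\beta_i$ down to a multiple of $1/(2R^2)$, and replace negative entries by $0$. The result is a grid vector realized on $F^*$, and hence on every frame in $H$.

(2): Define a frame $\{u'_k,v'_k\}_{k\in[R]}$ in $H$ as follows. For $k$ in the image of $\varphi$, let $u'_k$ be the least $u_i$ and $v'_k$ the greatest $v_i$ with $\varphi(i)=k$. For the other $k$, use spare points in the appropriate gaps. Then $u'_{\varphi(i)}\le u_i<v_i\le v'_{\varphi(i)}$ for all $i$. Take a state realizing $\beta$ on this frame and apply Proposition \ref{prop.rect}(1).
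\end{proof}

From now on, $u_i$ and $v_i$ refer to $F^*$.

\subsection{The Potential Function}

The potential measures how far the upper corner of a rectangle lies above the line $i/R$.

\begin{definition}{\bf (Profiles and their Potential)}
Let $K:=\{i\in\mathbb{Z}\colon R/4\le i\le3R/4\}$. A profile is a function $h\colon\mathbb{Z}\to\mathbb{R}_{\ge0}$ that vanishes outside $K$. For any finitely supported $f\colon\mathbb{Z}\to\mathbb{R}$, define
$$\omega_i:=1-16\left(\frac iR-\frac12\right)^2,\qquad\|f\|^2:=\frac1R\sum_if_i^2,\qquad\Phi(f):=\frac1R\sum_i\omega_if_i-\|f\|^2.$$
\end{definition}

The function $\Phi$ is concave. We have $\omega_i\le1$ everywhere and $\omega_i<0$ outside $K$. The next lemma says that a profile can be improved while a small set of coordinates is held in place.

\begin{lemma}{\bf (One Step)}\label{lem.step}
Let $j\in[J]$, let $h$ be a profile with $\max_ih_i\le2^{-19}$, and let $B\subseteq[R]$ have size at most $R/(8\cdot4^j)$. Then there are non-decreasing maps $\varphi_1,\dots,\varphi_N\colon[R]\to[R]$, with $1\le N\le R$, and a profile $h'$ such that:
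\begin{enumerate}[\indent(a)]
\item $\frac1N\sum_k\varphi_k(i)=i$ for all $i\in B$;
\item $\frac1N\sum_k\left(\varphi_k(i)/R+h_{\varphi_k(i)}\right)\ge i/R+h'_i$ for all $i\in[R]$;
\item $\Phi(h')\ge\Phi(h)+2^{-15}\cdot4^j/R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\ell:=4^j$, $\delta:=\sqrt{\ell/R}\le1/8$ and $D:=\delta R$, which is an integer. For integers $|k|\le D$, define
$$\psi_k(i):=i+\operatorname{sgn}(k)\min\{|k|,\,i-1,\,R-i\}.$$
This is a non-decreasing map $[R]\to[R]$. It satisfies $\psi_k(i)+\psi_{-k}(i)=2i$ for all $i$, and $\psi_k(i)=i+k$ for $i\in K$.

Let $S$ be a multiset of integers in $[-D,D]$ that is symmetric about $0$, and let $g_i:=\frac1{|S|}\sum_{k\in S}h_{i+k}$ for $i\in\mathbb{Z}$. Let $g^K$ be the profile that agrees with $g$ on $K$. The average of $\omega_{i-k}$ over $k\in S$ is at least $\omega_i-16\delta^2$, and $\frac1R\sum_ih_i\le2^{-19}$. Therefore
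\begin{equation}\label{eq.smooth}
\Phi(g^K)\ge\Phi(g)\ge\Phi(h)-2^{-15}\delta^2+\left(\|h\|^2-\|g\|^2\right).
\end{equation}
The last term is nonnegative by convexity. Put $f_i:=h_{i+D}-h_{i-D}$.

\medskip\noindent{\it Case 1: $\|f\|\ge\delta/64$.} Take $S=\{-D,D\}$, the maps $\psi_{-D},\psi_D$, and $h'=g^K$. Then (a) holds. Condition (b) is an equality on $K$, and holds outside $K$ because $h\ge0$. By the parallelogram law, $\|h\|^2-\|g\|^2=\|f\|^2/4\ge2^{-14}\delta^2$. So (\ref{eq.smooth}) gives (c).

\medskip\noindent{\it Case 2: $\|f\|<\delta/64$.} Let $S$ be the multiset union of $\{-D,\dots,D-1\}$ and $\{-D+1,\dots,D\}$, so that $|S|=4D\le R$. Then $g_{i+1}-g_i=(f_i+f_{i+1})/(4D)$. As $f$ has at most $R$ nonzero entries, the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq.tv}
\sum_i|g_{i+1}-g_i|\le\frac{R\|f\|}{2D}\le\frac1{128}.
\end{equation}

Split $\{3R/8+1,\dots,5R/8\}$ into $1/(4\delta^2)$ consecutive cells of length $\ell$. Call a cell {\it free} if it is disjoint from $B$. At least $1/(8\delta^2)$ cells are free. If $i$ lies in a free cell, let $p(i)$ be the right endpoint of that cell. Otherwise let $p(i)=i$. Take the maps $\psi_k\circ p$ for $k\in S$, and the profile
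$$h'_i:=g_{p(i)}+\frac{p(i)-i}R\qquad(i\in K).$$
Condition (a) holds because $p$ fixes $B$, and (b) holds as in Case 1.

The profiles $h'$ and $g^K$ differ only on free cells. Let $i$ lie in a free cell $I$, and let $V_I$ be the total variation of $g$ within $I$. Here $3/4\le\omega_i\le1$ and $0\le h'_i+g_i\le2^{-18}+\delta^2\le1/4$. Hence
$$\left(\omega_ih'_i-(h'_i)^2\right)-\left(\omega_ig_i-g_i^2\right)=(h'_i-g_i)(\omega_i-h'_i-g_i)\ge\frac{p(i)-i}{2R}-V_I.$$
So $I$ contributes at least $\frac{\ell(\ell-1)}{4R^2}-\frac\ell RV_I\ge\delta^4/8-\delta^2V_I$ to $\Phi(h')-\Phi(g^K)$. Summing over the free cells and using (\ref{eq.tv}), we get $\Phi(h')-\Phi(g^K)\ge\delta^2/64-\delta^2/128$. Together with (\ref{eq.smooth}), this gives (c).
\end{proof}

\subsection{Growth of the Potential}

In this subsection we assume that the width is small:
\begin{equation}\label{eq.small}
2nW<\Lambda^{JR/16}.
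\end{equation}
For $4^J<t\le T$, put $m_j:=\Lambda^{t-4^j}$ for $0\le j\le J$. Given a test point $\xi\in[0,m_0]^R$ and a state $\sigma$ of size $\mu$, define the {\it slack} and the {\it blocked sets} by
$$s_i(\sigma):=\xi_i+\mu\cdot i/R-a_\sigma(v_i),\qquad B_j(\sigma):=\{i\in[R]\colon0\le s_i(\sigma)<Rm_j\}\quad(j\in[J]).$$
The following lemma replaces the count of rectangle corners in \cite{Wan24}.

\begin{lemma}{\bf (No State Blocks all Scales)}\label{lem.corner}
For each $4^J<t\le T$ there is a test point $\xi$ such that every state $\sigma$, including the empty one, has some $j\in[J]$ with $|B_j(\sigma)|\le R/(8\cdot4^j)$.
\end{lemma}
\begin{proof}
Choose $\xi$ uniformly at random and fix $\sigma$. The blocked sets form a chain $B_1\supseteq\dots\supseteq B_J$, and there are $(J+1)^R$ possible chains. Fix one with $|B_j|>R/(8\cdot4^j)$ for all $j$. For $i\in B_1$, let $j(i)$ be the largest $j$ with $i\in B_j$.

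The slacks are independent, and each is uniform on an interval of length $m_0$. So this chain occurs with probability at most
$$\prod_{i\in B_1}\frac{Rm_{j(i)}}{m_0}\le R^R\prod_{j=1}^J\left(\frac{m_j}{m_{j-1}}\right)^{|B_j|}=R^R\prod_{j=1}^J\Lambda^{-\frac34\cdot4^j|B_j|}\le R^R\Lambda^{-3JR/32}.$$
Since $(R(J+1))^R\le R^{2R}\le\Lambda^{R/32}$, the state $\sigma$ fails with probability at most $\Lambda^{-JR/16}$. There are at most $2nW$ states, so (\ref{eq.small}) and a union bound finish the proof.
\end{proof}

\begin{lemma}{\bf (Accumulation of Error)}\label{lem.growth}
For every $t\in[T]$ there is a profile $h^t$ such that $(i/R+h^t_i-t/R^2)_i$ is realized on every frame in $H$ at size $\Lambda^t$, and
$$\Phi(h^t)\ge2^{-15}(t-4^J)/R.$$
Moreover, $\max_ih^t_i\le3\eps$.
\end{lemma}
\begin{proof}
The last claim follows from realizability, by (\ref{eq.realized}) and $t/R^2\le1/R\le\eps$. We prove the rest by induction on $t$. Write $m:=\Lambda^t$.

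For $t\le4^J$, take $h^t=0$. On any frame, we can place $m$ items so that both points of the $i$th pair have rank $\lfloor mi/R\rfloor$. This suffices because $1/m\le1/R^2$.

Now let $t>4^J$, and take $\xi$ from Lemma \ref{lem.corner}. We start from the empty state and keep all slacks nonnegative. Given the current state $\sigma$, choose $j$ with $|B_j(\sigma)|\le R/(8\cdot4^j)$. Apply Lemma \ref{lem.step} to $h^{t-4^j}$ and $B_j(\sigma)$, obtaining $\varphi_1,\dots,\varphi_N$ and $h'$. By the induction hypothesis and Lemma \ref{lem.move}(2), each $\varphi_k$ gives a state of size $m_j$. Merge these $N$ states into $\sigma$ one after another. This step has three properties.
\begin{itemize}
\item By Proposition \ref{prop.rect}(2), the new slack at $i$ is at least $s_i(\sigma)+\frac{m_j}R\sum_k(i-\varphi_k(i))$. For $i\in B_j(\sigma)$, this is nonnegative by (a). For other $i$, it is nonnegative because $s_i(\sigma)\ge Rm_j\ge Nm_j$.
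\item The size grows by $Nm_j\le m_0$. By (b), $b_\sigma(u_i)$ grows by at least $Nm_j\left(i/R+h'_i-(t-1)/R^2\right)$.
\item By (c), $\Phi(h')\ge\Phi(h^{t-4^j})+2^{-15}4^j/R\ge2^{-15}(t-4^J)/R$, whichever $j$ was chosen.
\end{itemize}

Stop as soon as the size $\mu$ is at least $m-(R+1)m_0$. Then $0<\mu\le m-Rm_0$. Let $h^t$ be the average of the profiles $h'$ of all steps, weighted by the sizes added. By concavity, $\Phi(h^t)\ge2^{-15}(t-4^J)/R$. With $y_i:=i/R+h^t_i-(t-1)/R^2$, the final state satisfies
$$a_\sigma(v_i)\le m_0+\mu\cdot i/R,\qquad b_\sigma(u_i)\ge\mu y_i.$$
In particular, $y_i\le1$.

Merge in $m-\mu$ copies of the item $U$. Since $v_R<U$, both inequalities remain true. As $m-\mu\ge Rm_0$, the first gives $a_\sigma(v_i)\le mi/R$. The second gives
$$b_\sigma(u_i)\ge my_i-(R+1)m_0\ge m\left(y_i-\frac1{2R^2}\right).$$
Lemma \ref{lem.move}(1) now shows that $(y_i-1/R^2)_i$ is realized on every frame in $H$, as required.
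\end{proof}

\subsection{Proof of Theorem \ref{thm.lb}}

\begin{proof}[Proof of Theorem \ref{thm.lb}]
If (\ref{eq.small}) held, then Lemma \ref{lem.growth} and $R<4^{J+1}/\eps$ would give
$$3\eps\ge\Phi(h^T)\ge\frac{2^{-15}(2^{19}-1)4^J}R>2^{-17}(2^{19}-1)\eps>3\eps.$$
So (\ref{eq.small}) fails. Using $R/T\ge2^{-19}/\eps$, we obtain
$$2nW\ge\Lambda^{JR/16}\ge n^{JR/(32T)}\ge n^{2^{-24}J/\eps}.$$
Finally, $2n\le n^2\le n^{2^{-25}J/\eps}$ because $\eps\le2^{-26}$.
\end{proof}

\section{Algorithms for Mergeable Summaries}\label{sec.algo}

\subsection{Ranges of Finite Littlestone Dimension}

The Misra-Gries summary cancels a batch of distinct items, because no query contains more than one of them. We generalize this by replacing a batch with its majority vote.

\begin{theorem}\label{thm.algo-stable}
Let $0<\eps\le1$, and let $\cR$ be a family of subsets of a finite set $Y$ with dual dimension at most $d$, where $d\ge1$. Then $\Range[n,Y,\cR,\eps]$ has a fully mergeable summary of
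$$O\left((2d/\eps)^d\,(d\log(|\cR|+1)+\log n)\right)$$
bits.
\end{theorem}

Put $\eta:=\eps/(2d)$. Call a set $A\subseteq\{0,1\}^\cR$ {\it good} if $|A|\ge2$ and, in each coordinate, fewer than $\eta|A|$ members take the minority value. Write $\operatorname{maj}(A)$ for the coordinatewise majority. Good sets, and part (1) of the next lemma, come from the stable regularity lemma of Malliaris and Shelah \cite{MS14}. Their majorities are also studied in \cite{MM22}.

\begin{lemma}\label{lem.good}
Let $\cF\subseteq\{0,1\}^\cR$ satisfy $\Ldim(\cF)\le k$, where $0\le k\le d$.
\begin{enumerate}[\indent(1)]
\item If $|\cF|>\eta^{-k}$, then $\cF$ has a good subset.
\item The family $\cF':=\{\operatorname{maj}(A)\colon A\subseteq\cF\text{ is good}\}$ satisfies $\Ldim(\cF')\le k-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1): Use induction on $k$. For $k=0$ we have $|\cF|\le1$, and there is nothing to prove. For $k\ge1$, if $\cF$ is not good, some coordinate splits it into two parts of size at least $\eta|\cF|>\eta^{-(k-1)}$. One of the parts has dimension at most $k-1$, and the induction hypothesis applies to it.

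(2): Suppose $\cF'$ shatters a tree of depth $k$. Each path agrees with some $\operatorname{maj}(A)$. Since $k\eta\le1/2$, fewer than $|A|/2$ members of $A$ disagree with the path. So two distinct members agree with it. Extend the path by a coordinate on which they differ. This gives a tree of depth $k+1$ shattered by $\cF$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.algo-stable}]
Let $\cF_0:=\{\chi_x\colon x\in Y\}$ and $\cF_{i+1}:=\cF_i'$. Then $\Ldim(\cF_i)\le d-i$ for $i\le d$, and $\cF_d$ has no good subset.

A state of size $m$ consists of nonnegative integer counters $c(i,y)$, for $0\le i\le d$ and $y\in\cF_i$, with sum $m$. Its estimate for a range $r$ is $\sum_{i,y}c(i,y)y_r$. A single item $x$ is represented by $c(0,\chi_x)=1$.

To merge two states, add their counters. Then, as long as the vectors with positive counters on some level $i$ include a good set $A$, subtract $1$ from $c(i,y)$ for each $y\in A$ and add $|A|$ to $c(i+1,\operatorname{maj}(A))$. Ties are broken by a fixed rule.

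Let $P:=\sum_{i,y}i\cdot c(i,y)\le dm$. Each replacement increases $P$ by $|A|$, so the process ends. It changes each estimate by at most $\eta|A|$. Both $P$ and the signed errors are additive when counters are added. Hence the error is always at most $\eta P\le\eps m$.

By Lemma \ref{lem.good}(1), at most $\sum_i\eta^{-(d-i)}\le2\eta^{-d}$ counters stay positive. By (\ref{eq.sauer}), each can be named with $O(d\log(|\cR|+1))$ bits.
\end{proof}

\subsection{Quantiles}

The next algorithm uses the same trade-off as the lower bound. An item can only rarely be merged into a much larger summary, so such merges may be less accurate. We keep a q-digest at low precision, with a streaming buffer for each range of size ratios. Building the q-digest from the top down, and sketching new items on its leaves, are ideas from \cite{GSW24}.

\begin{theorem}\label{thm.algo-quantile}
For $0<\eps<1$ and $n,U\ge2$, $\Quant[n,U,\eps]$ has a fully mergeable summary of $O\left(\eps^{-1}\log(nU)\cdot\log(\eps^{-1}\log(nU))\right)$ bits.
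\end{theorem}
\begin{proof}
We may assume that $U$ is a power of two. Let $\theta\le1/4$ be a power of two with $\theta=\Theta(\eps/\log(nU))$, for a sufficiently small constant. The dyadic intervals of $[U]$ form a binary tree whose root has depth $0$. Put $\dep(x):=k+1$ if $x$ is the midpoint of a non-singleton interval $(l,r]$ of depth $k$, and $\dep(0)=\dep(U):=0$.

A non-decreasing function $F$ on $\{0,\dots,U\}$ with $F(0)=0$ is {\it $e$-valid} for a data set of size $m$ if
$$F(x)\le\rank(x)\le F(x)+\theta m\dep(x)+e\qquad\text{for all }x.$$
Under unions of data sets, both $F$ and $e$ add. Lowering $F$ by at most $e'$ increases $e$ by at most $e'$.

\medskip\noindent{\it Capping.} For a dyadic interval $v=(l,r]$ of depth $k$, we have $\dep(r)\le k$. Define
$$M(v):=F(r)-F(l)-\theta m(k-\dep(r)).$$
For $l<x<r$ we have $\dep(x)\ge k+1$, and so
$$\rank(x)\le\rank(r)\le F(l)+M(v)-\theta m+\theta m\dep(x)+e.$$
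Thus we may {\it cap} $v$, replacing $F(x)$ by $\min\{F(x),F(l)+(M(v)-\theta m)^+\}$ for $l<x<r$, without changing $e$. If $M(v)\le\theta m$, this makes $F$ {\it flat} on $v$, meaning that $F(x)=F(l)$ for $l<x<r$.

\medskip\noindent{\it Rebuilding.} Start at the root. Cap the current interval $v$, and recurse on its children if $M(v)>\theta m/2$ and $v$ is not a singleton. After capping, the children $v_0,v_1$ satisfy $0\le M(v_0)\le(M(v)-\theta m)^+$ and $M(v_0)+M(v_1)=M(v)-\theta m$. Therefore
$$M(v_0)^++M(v_1)^+=(M(v)-\theta m)^+\le M(v)-\theta m/2.$$
The root has $M\le m$, so at most $2/\theta$ intervals are split. Now $F$ is flat on all leaves of the resulting tree. Round $F$ down to mult:iples of $\theta^2m$, and call the result the {\it base}. Every non-singleton leaf then has $M(v)\le3\theta m/4$. The tree and the base take $O(\theta^{-1}\log\theta^{-1})$ bits.

\medskip\noindent{\it Buffers.} A state also stores its size $m_0$ at the last rebuild, and buffers $1,2,\dots$, which are empty after a rebuild. Put $\tau_i:=m_0\theta^{2^i}$ and $\eta_i:=\theta\log(m_0/\tau_{i-1})\ge\theta$. A {\it packet} of weight $w$ accounts for $w$ items. It is a non-decreasing function with values in $[0,w]$ that vanishes at $0$ and is flat on the leaves.

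A packet goes to the buffer $i$ with $\tau_i<w\le\tau_{i-1}$. There it is rounded down to multiples of $\theta\tau_i$. It is then the rank function of a multiset of tokens, each of mass $\theta\tau_i$, on the right endpoints of the leaves. The tokens are inserted into the sketch of Theorem \ref{thm.gsw} with parameter $\eta_i$.

To {\it decode} a buffer, subtract the error bound from its estimates, replace negative values by $0$, and take running maxima. If the total weight is $w$, the result is at most $2\eta_iw$ below the exact rank function of the tokens, and never above it. When the total weight of buffer $i$ exceeds $\tau_{i-1}$, we decode it, empty it, and send the result as one packet. That packet goes to a buffer of smaller index.

Buffer $i$ holds at most $2\theta^{-2^{i-1}-1}$ tokens on $O(1/\theta)$ points, and $\eta_i=\theta2^{i-1}\log\theta^{-1}$. So it takes $O(1/\theta)$ bits, including its weight. Only buffers with $\tau_{i-1}\ge1$ are used. These have $\eta_i\le\theta\log n<1$, and there are $O(\log\theta^{-1})$ of them. This proves the space bound.

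\medskip\noindent{\it Merging.} The {\it ideal function} of a state is its base plus the exact rank functions of its tokens. We track the validity of this function. A state is decoded by adding its decoded buffers to its base. A single item is represented by rebuilding its rank function.

To merge states of sizes $m'\le m$, decode the smaller one into $F'$. Let $m_0$ refer to the larger one, and put $A:=m+m'-m_0$.
\begin{itemize}
\item If $A>\theta m_0/4$, decode the larger state, add $F'$, and rebuild.
\item Otherwise, flatten $F'$ on the leaves of the larger state, and send it as a packet of weight $m'$. All weights stay below $\tau_0$.
\end{itemize}
In the second case, the sum of $F'$ and the ideal function has $M(v)\le3\theta m_0/4+A\le\theta(m+m')$ on each non-singleton leaf. So the flattening is a capping, and does not change $e$.

\medskip\noindent{\it Error.} We charge all increases of $e$ to items. The initial rebuild costs $\theta^2$ per item. Any later rebuild costs $\theta^2(m_0+A)\le5\theta A$, which we charge to the $A$ items that came from smaller sides since the previous rebuild.

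Rounding and decoding in buffer $i$ cost at most $\theta+2\eta_i\le3\eta_i$ per item, since a buffer is discarded once it has been decoded. An item on the smaller side that enters buffer $i$ passes only through buffers of decreasing index. It pays at most $6\eta_i\le6\theta\log(m/m')$ for them.

So an item pays $O(\theta\log\frac{m+m'}{m'})$ each time it is on the smaller side of a merge. These logarithms sum to at most $\log n$. The decoded function of a state of size $m$ is therefore $O(\theta m\log n)$-valid, and its error is $O(\theta m\log(nU))\le\eps m$.
\end{proof}

\section{Implications for Range Counting}\label{sec.imply}

\begin{theorem}\label{thm.char}
For any family $\cR$ of subsets of a set $X$, the following are equivalent.
\begin{enumerate}[\indent(1)]
\item $\Ldim(\cR)$ is finite.
\item For every $0<\eps\le1$ there is a constant $C'$ such that, for all nonempty finite $Y\subseteq X$ and all $n\ge2$, $\Range[n,Y,\cR,\eps]$ has a fully mergeable summary of at most $C'\log(n|Y|)$ bits.
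\item The conclusion of (2) holds for $\eps=2^{-26}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1). By Theorem \ref{thm.shelah}, the dual dimension is finite, and restricting to $Y$ does not increase it. By (\ref{eq.sauer}), the ranges have at most $(|Y|+1)^{\Ldim(\cR)}$ distinct restrictions to $Y$. So Theorem \ref{thm.algo-stable} gives (2), and (3) is a special case of (2).

Assume (3), and suppose that (1) fails. By Theorem \ref{thm.shelah}, there is a ladder of every length $U$. Let $Y$ be its set of points, and let $n=U$. Querying the ranges of the ladder gives a fully mergeable summary for $\Quant[U,U,2^{-26}]$ of width at most $U^{2C'}$. Take an integer $J>C'$. For large $U$, Theorem \ref{thm.lb} says that the width is at least $U^{2J}$, a contradiction.
\end{proof}

Intervals, boxes, balls and halfspaces in $\mathbb{R}^k$ have ladders of every length, so they fail (2). For hyperplanes in $\mathbb{R}^k$, the points of a ladder are affinely independent. Hence ladders have length at most $k+1$, and (2) holds.

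By Theorem \ref{thm.gsw}, the same characterization is false for streaming algorithms.

\begin{openproblem}
Which families $\cR$ have, for every $\eps>0$, deterministic streaming algorithms for $\Range[n,Y,\cR,\eps]$ with $O_{\eps,\cR}(\log(n|Y|))$ bits? Is finite VC dimension enough?
\end{openproblem}

\end{document}
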